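# Supermodularity of volume for non-convex Minkowski summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Fradelizi, Madiman and Zvavitch that |A+B+C| + |A| ≥ |A+B| + |A+C| for a convex body A and arbitrary compact sets B, C in ℝⁿ. We determine all equality cases, and extend the inequality to any number of summands and to lattice point counts. As a second result, we prove the Averkov–Borger–Soprunov conjecture on the largest Minkowski sum with a given mixed volume.

## 1. Background and results

Summands are always non-empty. A *convex body* is a compact convex set with non-empty interior. We write |·| for Lebesgue measure, $h_B(u)=\max_{b\in B}\langle u,b\rangle$, and $B_S=\sum_{i\in S}B_i$, with $B_\emptyset=\{0\}$.

Haase, Juhnke-Kubitzke, Sanyal and Theobald [HJST] study Minkowski sums through Bihan's alternating sum over all subsums [Bi]. Its version for volume, with a base set A, is
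$$D(A;B_1,\dots,B_k)=\sum_{S\subseteq[k]}(-1)^{k-|S|}\,|A+B_S|.$$
For two lattice polytopes, [HJST, §3] proves non-negativity of the discrete alternating sum by *separation*. The summands are translated to opposite sides of a hyperplane, so that both fit inside their sum and share only one point. Our argument resembles this step, but runs over supporting hyperplanes of A and needs no convexity of the summands.

### The problem and the best earlier results

**Conjecture** (Fradelizi–Madiman–Zvavitch [FMZ]). *If A is a convex body and B, C are compact subsets of ℝⁿ, then D(A;B,C) ≥ 0.*

- Fradelizi, Madiman, Marsiglietti and Zvavitch [FMMZ] proved this when all three sets are convex. Higher orders for convex sets are treated in [FMZ], and lattice polytopes in [Bi, JS].
- [FMZ] proved the conjecture when B is a zonoid.
- For **n = 1** and all compact A, B, C, [FMMZ] proved
$$|A+B+C|+|\operatorname{conv}A|\ \ge\ |A+B|+|A+C|.\tag{1}$$
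Whether this stronger inequality holds for n ≥ 2 was left open.
- Without a base set, Barthe and Madiman [BM] proved fractional superadditivity of volume. They built on the sumset inequality of Gyarmati, Matolcsi and Ruzsa [GMR].

This account is from memory, as I could not search the literature. I know of no earlier solution of this conjecture or of the one in Section 6.

### What is new

Let G be a subgroup of ℝⁿ. Let μ be a G-invariant Borel measure that is finite on compact sets. Call a compact set B *admissible* if every linear functional attains its maximum over B at some point of B∩G. Sums and G-translates of admissible sets are admissible. The two main cases are:

- G = ℝⁿ and μ is volume. Every compact set is admissible.
- G = ℤⁿ and μ counts lattice points. Lattice polytopes and finite subsets of ℤⁿ are admissible.

**Theorem 1.** *Let A be compact and $B_1,\dots,B_k$ admissible. Let $\lambda_S\ge0$, for $\emptyset\ne S\subseteq[k]$, satisfy $\sum_{S\ni i}\lambda_S=1$ for every i. Then*
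$$\sum_S\lambda_S\,\mu(A+B_S)\ \le\ \mu(A+B_{[k]})+\Big(\sum_S\lambda_S-1\Big)\,\mu(\operatorname{conv}A).$$
*In particular, (1) and the conjecture hold in every dimension.*

The case A = {0} gives the inequalities of [BM] and [GMR] just mentioned, and the two-polytope inequality of [HJST]. For arbitrary finite sets A, B, C ⊂ ℤⁿ we obtain
$$\#(A+B+C)+\#(\mathbb Z^n\cap\operatorname{conv}A)\ \ge\ \#(A+B)+\#(A+C).$$

**Theorem 2.** *Let A be a convex body and B, C compact. Then D(A;B,C) = 0 if and only if one of the following holds:*

*(a) B or C is a single point;*

*(b) B and C are finite arithmetic progressions with the same difference vector;*

*(c) B and C lie on parallel lines, and A+B and A+C are both convex.*

Section 5 shows that the conjectured inequality characterizes convexity of A and fails for every order k ≥ 3. Section 6 states and proves the second result.

## 2. Iterated separation

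**Lemma 3.** *Let K be compact and convex, and let B be admissible. There are a partition of ℝⁿ∖K into Borel sets $R_1,R_2,\dots$ and points $b_i\in B\cap G$ such that the sets $R_i+b_i$ are pairwise disjoint and disjoint from K + conv B.*

*Given u ≠ 0 and $b\in B\cap G$ with $\langle u,b\rangle=h_B(u)$, one can take $b_1=b$ and $R_1=\{x:\langle u,x\rangle>h_K(u)\}$.*

*Proof.* Choose a sequence $u_1=u,u_2,\dots$ dense in ℝⁿ. Choose $b_i\in B\cap G$ with $\langle u_i,b_i\rangle=h_B(u_i)$ and $b_1=b$.

For a compact convex set L and x ∉ L, let $\iota_L(x)$ be the least i with $\langle u_i,x\rangle>h_L(u_i)$. It exists by strict separation and continuity of $h_L$. Put $R_i=\{x\notin K:\iota_K(x)=i\}$, which is a Borel set.

Let K′ = K + conv B, so that $h_{K'}=h_K+h_B$. For $x\in R_i$ we have
$$\langle u_i,x+b_i\rangle>h_{K'}(u_i),\qquad \langle u_j,x+b_i\rangle\le h_{K'}(u_j)\quad(j<i).$$
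Hence $x+b_i\notin K'$ and $\iota_{K'}(x+b_i)=i$. So the sets $R_i+b_i$ are pairwise disjoint. ∎

Define $\Phi(x)=x+b_i$ for $x\in R_i$. By countable additivity and invariance of μ, every Borel set X ⊆ ℝⁿ∖K has a Borel image, and
$$\Phi(X)\subseteq(X+B)\setminus(K+\operatorname{conv}B),\qquad \mu(\Phi(X))=\mu(X).\tag{2}$$

This already proves (1). Translate C so that 0 ∈ C, and take K = conv A. Then A+B+C contains the disjoint sets
$$A+B\qquad\text{and}\qquad\Phi\big((A+C)\setminus K\big),\tag{3}$$
and the second has volume at least |A+C| − |K|.

## 3. Proof of Theorem 1

We cut each sum into convex shells. This is modelled on the cutting into intervals in [GMR, BM]. Lemma 3 allows us to move the shells.

After translating by elements of G, assume $0\in B_i$ for all i. Then $\Sigma=A+B_{[k]}$ contains every $A+B_S$. Put $K_T=\operatorname{conv}(A+B_T)$. These sets increase with T, and
$$K_T+\operatorname{conv}B_U=K_{T\cup U}\qquad\text{if }T\cap U=\emptyset.$$
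Define
$$w_0=\mu(\Sigma\cap K_\emptyset),\qquad w_i=\mu\big(\Sigma\cap(K_{[i]}\setminus K_{[i-1]})\big)\quad(1\le i\le k).$$
Then $\mu(\Sigma)=w_0+\dots+w_k$. We claim that, for every S,
$$\mu(A+B_S)\le w_0+\sum_{i\in S}w_i.\tag{4}$$

For i ∈ S, put $T=S\cap[i-1]$, $U=[i-1]\setminus S$, and
$$X_i=(A+B_S)\cap(K_{T\cup\{i\}}\setminus K_T).$$
Apply (2) with $K=K_T$ and $B=B_U$. Since U is disjoint from S,
$$\Phi(X_i)\subseteq X_i+B_U\subseteq(A+B_{S\cup U})\cap K_{[i]}\subseteq\Sigma\cap K_{[i]}.$$
Moreover, $\Phi(X_i)$ misses $K_T+\operatorname{conv}B_U=K_{[i-1]}$. Therefore $\mu(X_i)\le w_i$.

The sets $X_i$, for i ∈ S, partition $(A+B_S)\setminus K_\emptyset$. The rest of $A+B_S$ has measure at most $w_0$. This proves (4).

Multiply (4) by $\lambda_S$ and sum. With $\Lambda=\sum_S\lambda_S\ge1$, we get
$$\sum_S\lambda_S\,\mu(A+B_S)\le\Lambda w_0+\sum_{i=1}^kw_i=\mu(\Sigma)+(\Lambda-1)w_0.$$
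Since $w_0\le\mu(\operatorname{conv}A)$, the theorem follows. ∎

## 4. Proof of Theorem 2

**Sufficiency.** Case (a) is immediate.

In case (b), slice by lines parallel to the progressions. On a line, adding a progression with r steps of size δ to an interval of length ℓ gives measure ℓ + r·min(ℓ,δ). This is affine in r, so D = 0.

In case (c), A+B = A + conv B and A+C = A + conv C. So B and C may be replaced by parallel segments. The volume of A plus a segment of fixed direction is affine in the segment's length, so D = 0.

**Necessity.** Assume D(A;B,C) = 0 and that B and C each have at least two points. Put Σ = A+B+C. This is a union of translates of a convex body, so an open set that meets Σ meets it in positive measure. Hence:

(∗) If O is open, F is closed and (Σ∩O)∖F is null, then Σ∩O ⊆ F.

*Step 1: B and C lie on parallel lines.* Let $\Omega=\mathbb R^n\setminus(C-C)^\perp$. Fix u ∈ Ω and b ∈ B with $\langle u,b\rangle=h_B(u)$. Translate C so that 0 ∈ C and $h_C(u)>0$.

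Apply Lemma 3 with K = A and this choice of u and b. Since D = 0, the two sets in (3) cover Σ up to a null set. The open half-space
$$H=R_1+b=\{y:\langle u,y\rangle>h_A(u)+h_B(u)\}$$
misses A+B and every $R_i+b_i$ with i ≥ 2. So (∗) gives
$$\Sigma\cap H\subseteq A+C+b.$$

Because $h_C(u)>0$, we have $h_{\Sigma\setminus H}(u)<h_\Sigma(u)$. By continuity, the same holds for all v near u. For such v, the maximum of ⟨v,·⟩ over Σ is attained in H. Thus
$$h_A(v)+h_B(v)+h_C(v)\le h_A(v)+h_C(v)+\langle v,b\rangle,$$
and so $h_B(v)=\langle v,b\rangle$. Hence $h_B$ is locally linear on Ω, and therefore linear on each component of Ω.

If C is not contained in a line, then Ω is connected and dense. Then $h_B$ is linear and B is a point, a contradiction.

So C lies on a line, with direction e say. The components of Ω are the two open half-spaces bounded by $e^\perp$. By continuity, $h_B$ is linear on $e^\perp$. Thus B has width zero in every direction orthogonal to e, and it lies on a line parallel to e.

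*Step 2: dimension one.* Let A = [0,ℓ] with ℓ > 0. By translation and symmetry, assume min B = min C = 0 and
$$0<\beta=\max B\le\gamma=\max C.$$
Put P = A+B and Q = A+C. The subsets P and β+Q of Σ meet exactly in [β,β+ℓ]. So D = 0 and (∗) give Σ = P ∪ (β+Q). In the same way, Σ = Q ∪ (γ+P). It follows that
$$\Sigma\cap[0,\beta+\ell]=P,\qquad\Sigma\cap[0,\gamma+\ell]=Q,\qquad\Sigma\cap[\beta,\infty)=\beta+Q.$$
In particular, for x ∈ [0,γ+ℓ], we have x ∈ Σ if and only if x+β ∈ Σ.

The closed periodic set W = Σ+βℤ therefore satisfies W ∩ [0,β+γ+ℓ] = Σ. Both [0,β+ℓ] and [0,γ+ℓ] contain a full period, so W = P+βℤ = Q+βℤ. Since P+C = Q+B = Σ, we obtain
$$W+B=W+C=W.$$

If W = ℝ, then P and Q are intervals, which is case (c).

Otherwise consider Γ = {t : W+t ⊆ W}. This is a proper closed subsemigroup of ℝ containing βℤ, B and C. A non-empty closed subsemigroup of the circle ℝ/βℤ is a subgroup, so Γ = δℤ for some δ > 0. Now
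$$W=A+B+\beta\mathbb Z\subseteq A+\delta\mathbb Z\subseteq W,$$
so W = A+δℤ and ℓ < δ. Every point of δℤ∩[0,β] lies in P = [0,ℓ]+B. As B ⊆ δℤ and ℓ < δ, it lies in B. Hence B = δℤ∩[0,β], and likewise C = δℤ∩[0,γ]. This is case (b).

*Step 3: higher dimensions.* By Step 1 we may assume B, C ⊂ ℝe. For y in the projection of A to $e^\perp$, let ℓ(y) be the length of the chord of A over y. It is positive for almost every such y. By Fubini,
$$0=D(A;B,C)=\int D\big([0,\ell(y)];B,C\big)\,dy.$$
The integrand is non-negative by (1), so it vanishes almost everywhere.

If (b) fails, Step 2 shows that almost every slice of A+B and of A+C is an interval. Then the closed set A+B has full measure in the convex body A + conv B, so the two are equal. The same holds for C, which gives (c). ∎

## 5. The limits of the inequality

**Proposition 4.**

*(i) Let A be compact and equal to the closure of its interior. Then D(A;B,C) ≥ 0 for all compact B, C if and only if A is convex.*

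*(ii) For all n ≥ 1 and k ≥ 3, $D(A;B_1,\dots,B_k)$ can be negative when A is a convex body and only $B_1$ is non-convex.*

*Proof.* (i) One direction is Theorem 1. If A is not convex, some segment between two interior points of A leaves A. Let e be its unit direction, and take B = C = [0,Re] with R > diam A. A line parallel to e that meets A in a non-empty set F contributes
$$(2R+\operatorname{diam}F)+|F|-2(R+\operatorname{diam}F)=|F|-\operatorname{diam}F\le0,$$
where |F| is one-dimensional measure. The inequality is strict for all such lines near the segment. So D < 0.

(ii) Take $A=[0,1]^n$, $B_1=\{0,(k-1)e_1\}$ and $B_2=\dots=B_k=[0,e_1]$. After j of the segments have been added to A, adding $B_1$ increases the volume by min(j+1,k−1). For 0 ≤ j ≤ k−1 this equals j+1, except that it is smaller by 1 at j = k−1. The (k−1)-st difference of an affine function vanishes, so D = −1. ∎

## 6. The top-order alternating sum

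Let n ≥ 2. Put Vol = n!·|·|, and let V be the mixed volume normalized by V(K,…,K) = Vol K. For compact convex sets $K_1,\dots,K_n$, put
$$f(x)=\operatorname{Vol}(x_1K_1+\dots+x_nK_n),\qquad m=V(K_1,\dots,K_n).$$
As in [HJST, §2], the alternating sum over subsums retains exactly the monomials containing every variable. Here the only such term is $n!\,m\,x_1\cdots x_n$, which gives the classical identity $D(\{0\};K_1,\dots,K_n)=m$. We now ask how large the individual subsums can be, given m.

For full-dimensional lattice polytopes, Esterov [Es] proved $\operatorname{Vol}(K_{[n]})=O(m^{2^n})$ and asked for a sharper bound. Averkov, Borger and Soprunov [ABS] proved $O(m^n)$ for convex bodies of volume at least 1. They conjectured the exact bound in (a) below and proved it for n ≤ 3.

**Theorem 5.**

*(a) If $\operatorname{Vol}K_i\ge1$ for all i, then for 1 ≤ r ≤ n,*
$$\operatorname{Vol}(K_1+\dots+K_r)\le(m+r-1)^n.$$
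*Equality holds if and only if there are a convex body K with Vol K = 1 and an index j ≤ r such that, up to translations, $K_j=mK$ and $K_i=K$ for all i ≠ j.*

*(b) Let the $K_i$ be lattice polytopes, possibly of lower dimension. Suppose the tuple is irreducible, meaning that $\dim K_S>|S|$ for all $\emptyset\ne S\subsetneq[n]$, where $K_S=\sum_{i\in S}K_i$. Then*
$$\operatorname{Vol}(K_{[n]})\le n^n\,(2n^n/n!)^{n-1}\,m^n.$$
*The exponent of m is optimal.*

The essential input is Gurvits's van der Waerden inequality for mixed volumes [Gu]. It states that, for compact convex sets $K_i$,
$$\inf\{f(x):x_i>0,\ x_1\cdots x_n=1\}\le n^nm.\tag{5}$$
The other facts used about mixed volumes are standard [Sch].

*Proof.* We first show that the infimum in (5) is attained. In case (a) this follows from $f(x)\ge\max_ix_i^n$.

In case (b), replace $K_j$ by a second copy of $K_i$, where i ≠ j. Any s members of the new tuple have a sum of dimension at least s. By Minkowski's positivity criterion its mixed volume is positive. It is also an integer, so it is at least 1. Keeping only the corresponding monomial of f gives
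$$f(x)\ge\frac{n!}{2}\cdot\frac{x_i}{x_j}\qquad\text{whenever }x_1\cdots x_n=1.\tag{6}$$
So the sublevel sets are again compact.

Let x be a minimizer, and put $g=f^{1/n}$ and $a_i=\partial_ig(x)$. Lagrange's condition and Euler's identity give $a_ix_i=g(x)/n$. By (5),
$$a_1\cdots a_n=f(x)/n^n\le m.\tag{7}$$
By Brunn–Minkowski, g is concave on the non-negative orthant. It is homogeneous of degree one, so its tangent plane at x passes through the origin. Hence
$$g(y)\le a_1y_1+\dots+a_ny_n\qquad(y\ge0).\tag{8}$$

(a) Taking $y=e_i$ in (8) gives $a_i\ge1$. By (7) and (8),
$$\operatorname{Vol}(K_{[r]})^{1/n}\le\sum_{i\le r}a_i\le r+\sum_{i=1}^n(a_i-1)\le r-1+\prod_{i=1}^na_i\le r-1+m.$$

Equality forces $a_i=1$ for all i except possibly one index j ≤ r. Put $L=\sum_ix_iK_i$. For i ≠ j, Minkowski's first inequality gives
$$1=a_i=\frac{V(K_i,L,\dots,L)}{\operatorname{Vol}(L)^{(n-1)/n}}\ge\operatorname{Vol}(K_i)^{1/n}\ge1.$$
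Equality in Minkowski's inequality holds only for homothetic bodies. So each such $K_i$ is a translate of $K=L/\operatorname{Vol}(L)^{1/n}$. Comparing support functions in $L=\sum_ix_iK_i$ shows that $K_j$ is also homothetic to K. The ratio is m, by multilinearity of V. The converse is immediate.

(b) Put $c=2n^n/n!$. By (5) and (6), $x_i/x_j\le cm$ for i ≠ j. Multiplying over all i ≠ j gives $x_j^{-n}\le(cm)^{n-1}$. Therefore
$$a_j^n=\frac{f(x)}{n^nx_j^n}\le c^{n-1}m^n.$$
Now apply (8) with y = (1,…,1). The tuple (mΔ,Δ,…,Δ), where Δ is the standard simplex, shows that the exponent is optimal. ∎

I do not claim that the constant in (b) is optimal.
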